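\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=green!45!black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}

\title{A Simple Online Dependent Rounding Scheme\\ for Bipartite Matchings and $b$-Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naor, Srinivasan and Wajc showed that a fractional bipartite matching revealed online can be rounded so that each edge keeps a $0.652$ fraction of its value. They obtained $0.646$ for $b$-matchings, and ruled out any ratio above $2\sqrt2-2$. Harris, Li, Raju and Valieva later reached $0.68$ for matchings, using Dirichlet random variables.

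We give a short elementary proof of all these bounds, with the larger ratio $1-\frac{1}{2\sqrt e}>0.696$ for both matchings and $b$-matchings. In our scheme, each arriving node nominates at most one neighbor, and further neighbors volunteer independently. The analysis needs no theory of negative association, special functions or numerical optimization. Its only outside ingredient is the max-flow min-cut theorem.
\end{abstract}

\section{Introduction}

We revisit the online rounding problem of Naor, Srinivasan and Wajc~\cite{NSW}. The nodes on one side of a bipartite graph arrive one at a time. Each shows the values that a fixed but unknown fractional matching $\mathbf{x}$ places on its edges, and must be matched on the spot or never. An algorithm for this task is called an \emph{online dependent rounding scheme} (ODRS).

\begin{Def}
An ODRS has \emph{rounding ratio} $\rho$ if, on every fractional ($b$-)matching $\mathbf{x}$, it produces a ($b$-)matching $\calM$ with $\Pr[e\in\calM]\ge\rho\cdot x_e$ for all edges $e$.
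\end{Def}

A ratio of $1-1/e\approx0.632$ is easy to obtain. The main theorem of~\cite{NSW} states that $0.652$ is achievable for matchings and $0.646$ for $b$-matchings, and that no ratio above $2\sqrt2-2$ is achievable. Its proof combines bin packing, negative association and a numerically solved nonlinear program. For $b$-matchings it also uses online level-set rounding and a second analysis.

The best ratio and simplest scheme that we know of are due to Harris, Li, Raju and Valieva~\cite{HLRV}, who obtain $0.68$ for matchings. Their scheme is quick to state. Its analysis, however, rests on negative association of the Dirichlet distribution, estimates for the incomplete Beta function, and numerically tuned parameters.

\paragraph{Our ODRS.} We prove the theorem of~\cite{NSW}, with a larger constant, by an argument that can be checked by hand.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
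\begin{thm}\label{thm:main}
Bipartite matchings and $b$-matchings admit an ODRS with rounding ratio
\[\alpha:=1-\frac1{2\sqrt e}>0.696.\]
Every ODRS for bipartite matchings has rounding ratio at most $2\sqrt2-2\approx0.828$.
\end{thm}
\end{mdframed}

\subsection{Techniques}

We keep the outline of~\cite{NSW}. Each offline node \emph{bids} at most once, and each online node chooses among its bidders by contention resolution. As in that work, a node underbids on its early edges so that it can overbid on its late ones, and convexity reduces the analysis to sets of neighbors of total value one.

What changes is how bids are coordinated. In~\cite{NSW}, neighbors are packed into bins, each of which makes at most one bid. We use a single bin, of which neighbor $i$ may occupy a share $x_{i,t}$. These shares fit because $\mathbf{x}$ is a fractional matching, so there is nothing to pack. If $i$ needs more than its share, an independent coin supplies the rest. The analysis then comes down to one inequality about a single edge, and a cubic bidding schedule makes this inequality follow from a polynomial identity.

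For $b$-matchings we cut offline nodes into unit slots, in the manner of Shmoys and Tardos~\cite{ST}, and no further analysis is needed. The impossibility result is the second-moment argument of~\cite{NSW}, shortened by using a smaller instance.

\subsection{Further related work}

Braverman, Derakhshan, Pollner, Saberi and Wajc~\cite{BDPSW} obtain a $0.678$-approximation for a related Bayesian matching problem, using pivotal sampling. Their analysis packs nodes fractionally into bins, which is close in spirit to our division of a node between the bin and a coin. A smooth rescaling of the fractions, in place of the two rates of~\cite{NSW}, already appears in~\cite{HLRV}. Single-item contention resolution originates with Feige and Vondr\'ak~\cite{FV}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Problem definition.} The offline nodes are $i\in[n]$, with integer capacities $b_i$. Online node $t=1,2,\dots$ reveals fractions $x_{i,t}\ge0$, where $\sum_i x_{i,t}\le1$ for all $t$ and $\sum_t x_{i,t}\le b_i$ for all $i$. Matchings are the case $b_i\equiv1$. We write $s_{i,t}:=\sum_{t'<t}x_{i,t'}$. Online nodes have unit capacity, following the convention of~\cite[Section 2]{NSW}: an online node of capacity $b_t$ stands for $b_t$ unit-capacity copies, each with its own edges of value $x_{i,t}/b_t$.

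\medskip
We use two known facts, and prove both. The first is a form of Hall's theorem. It is the contention resolution lemma used in~\cite{NSW}; see also~\cite{BC,Dughmi}.

\begin{lem}\label{lem:hall}
Let $P$ be a random subset of $[n]$, and let $v_1,\dots,v_n\ge0$ satisfy $\Pr[P\cap S\ne\emptyset]\ge\sum_{i\in S}v_i$ for all $S\subseteq[n]$. Then some randomized rule, determined by $v$ and the law of $P$, selects at most one element of $P$, and selects each $i$ with probability exactly $v_i$.
\end{lem}
\begin{proof}
Join a source to each set $R\subseteq[n]$ with capacity $\Pr[P=R]$, each set to its elements with infinite capacity, and each element $i$ to a sink with capacity $v_i$. If $S$ is the set of elements on the sink side of a finite cut, the cut has capacity at least $\Pr[P\cap S\ne\emptyset]+\sum_{i\notin S}v_i\ge\sum_i v_i$. So some flow $f$ saturates all arcs into the sink. When $P=R$, select $i\in R$ with probability $f(R,i)/\Pr[P=R]$.
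\end{proof}

The second is a special case of the negative dependence of balls in bins~\cite{DR}.

\begin{lem}\label{lem:cover}
If $A\subseteq[n]$ is a union of finitely many independent random sets, each of size at most one, then $\Pr[T\subseteq A]\le\prod_{i\in T}\Pr[i\in A]$ for all $T\subseteq[n]$.
\end{lem}
\begin{proof}
This holds for the empty union. Suppose that it holds for $A$, and let $Z$ be independent of $A$ with $|Z|\le1$. Put $d_i=\Pr[i\in A]$ and $z_i=\Pr[i\in Z]$. Conditioning on $Z$ gives
\[
\Pr[T\subseteq A\cup Z]\le\prod_{i\in T}d_i+\sum_{j\in T}z_j(1-d_j)\prod_{i\in T\setminus\{j\}}d_i\le\prod_{i\in T}\big(d_i+z_i(1-d_i)\big),
\]
where the second step follows by expanding the last product. Its factors equal $\Pr[i\in A\cup Z]$.
\end{proof}

\section{Rounding Matchings Online}\label{sec:rounding}

Until Section~\ref{sec:b}, all capacities are one.

\subsection{Overview and intuition}

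An offline node of fractional degree $s$ will have made its bid with probability
\[\varphi(s):=\frac{3s+s^3}{4}.\]
To see where this comes from, consider a tiny edge of value $x$. It receives a bid with probability about $\varphi'(s)x$. Nominating its offline end with probability at most $x$ can supply up to $(1-\varphi(s))x$ of this, and an independent coin supplies the remainder. If nominations supply $G$ in total and coins supply $L$, the online node gets no bid with probability roughly at most
\[(1-G)e^{-L}\le\tfrac12e^{1-2G-L}.\]
Thus nominations count double. To get $2G+L\ge3/2$ from edges of total value one, we want $\varphi'+\min\{\varphi',1-\varphi\}\ge3/2$. Our $\varphi$ is the cubic with $\varphi(0)=0$ and $\varphi(1)=1$ that makes this tight at both ends.

\subsection{The ODRS}

Fix a time $t$, and abbreviate $x_i=x_{i,t}$ and $s_i=s_{i,t}$. Define
\[
r_i:=1-\varphi(s_i),\qquad
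p_i:=\frac{\varphi(s_i+x_i)-\varphi(s_i)}{r_i},\qquad
c_i:=\min\{p_i,x_i\},\qquad
q_i:=\frac{p_i-c_i}{1-c_i},
\]
reading $0/0$ as $0$. These numbers lie in $[0,1]$, and $\sum_i c_i\le\sum_i x_i\le1$. The scheme is Algorithm~\ref{alg}, in which every nomination and every coin uses fresh randomness.

\begin{algorithm}[ht]
\caption{Nominees and volunteers}\label{alg}
\begin{algorithmic}[1]
\State $A_1\gets\emptyset$ \Comment{Nodes that have already bid}
\For{each time $t$}
\State Nominate at most one offline node, choosing $i$ with probability $c_i$
\State Let each offline node $i$ volunteer independently with probability $q_i$
\State $C_t\gets$ the set of nodes that were nominated or volunteered
\State $P_t\gets C_t\setminus A_t$ and $A_{t+1}\gets A_t\cup C_t$ \Comment{$P_t$ is the set of bidders}
\State Match $t$ to the node of $P_t$ (if any) selected by Lemma~\ref{lem:hall}, with $v_i=\alpha x_i$\label{line:select}
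\EndFor
\end{algorithmic}
\end{algorithm}

No node bids twice, so the output is a matching. The bids do not depend on the selections in Line~\ref{line:select}, so the law of $P_t$ is determined by the fractions seen so far, and the algorithm is online. All that we must prove is that the hypothesis of Lemma~\ref{lem:hall} holds in Line~\ref{line:select}.

\subsection{The rounding ratio}

We have $\Pr[i\in C_t]=c_i+(1-c_i)q_i=p_i$ and $r_i(1-p_i)=1-\varphi(s_i+x_i)$. Since $C_t$ is independent of $A_t$, induction on $t$ gives $\Pr[i\notin A_t]=r_i$. Let
\[m_i:=q_ir_i\qquad\text{and}\qquad g_i:=c_i(r_i-m_i)\]
be the probabilities that $i$ bids at time $t$ with and without volunteering, respectively. Then
\begin{equation}\label{eq:sum}
m_i+g_i=p_ir_i=\frac{x_i}{4}\big(3+3s_i^2+3s_ix_i+x_i^2\big).
\end{equation}
We first bound the probability that a set of nodes makes no bid.

\begin{lem}\label{lem:nobid}
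For every $S\subseteq[n]$,
\[\Pr[P_t\cap S=\emptyset]\le\Big(1-\sum_{i\in S}g_i\Big)\prod_{i\in S}(1-m_i).\]
\end{lem}
\begin{proof}
No node of $S$ bids exactly when $C_t\cap S\subseteq A_t$. The set $A_t$ is independent of $C_t$. It is a union of independent sets of size at most one, one for each earlier nomination and each earlier coin. By Lemma~\ref{lem:cover},
\[\Pr[P_t\cap S=\emptyset]\le\E\prod_{i\in C_t\cap S}(1-r_i).\]
Condition on the nomination at time $t$. Each node $i\in S$ other than the nominee contributes an independent factor of mean $1-q_ir_i=1-m_i$. A nominee $j\in S$ contributes the factor
\[1-r_j\le1-r_j+m_j(r_j-m_j)=(1-m_j)\big(1-(r_j-m_j)\big).\]
Averaging over the nomination gives the bound $\big(1-\sum_{j\in S}c_j(r_j-m_j)\big)\prod_{i\in S}(1-m_i)$.
\end{proof}

Next comes the inequality about a single edge.

\begin{lem}\label{lem:edge}
For every $i$, we have $m_i+\frac12m_i^2+2g_i\ge\frac32x_i$.
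\end{lem}
\begin{proof}
We drop the index $i$. If $c=p$, then $m=0$, and \eqref{eq:sum} gives $2g\ge\frac32x$. Otherwise $c=x$, so $g=xr-xm$. Using $\frac12m^2-xm\ge-\frac12x^2$, and then \eqref{eq:sum} and $r=1-\frac14(3s+s^3)$, we get
\[
m+\tfrac12m^2+2g\;\ge\;(m+g)+xr-\tfrac12x^2\;=\;\tfrac32x+\tfrac x4\big[(1-s)^3+x(3s+x-2)\big].
\]
With $y:=1-s-x\ge0$, the bracket equals
\[(x+y)^3+x(1-2x-3y)=y^3+x\big((s+y)^2-3sy\big)\ge0.\qedhere\]
\end{proof}

\begin{thm}\label{thm:matching}
For all $t$ and $S\subseteq[n]$,
\begin{equation}\label{eq:hall}
\Pr[P_t\cap S\ne\emptyset]\ge\alpha\sum_{i\in S}x_{i,t}.
\end{equation}
Hence Algorithm~\ref{alg} is well defined, and matches each edge $e$ with probability exactly $\alpha x_e$.
\end{thm}
\begin{proof}
Let $X=\sum_{i\in S}x_i$, $G=\sum_{i\in S}g_i$ and $L=\sum_{i\in S}(m_i+\frac12m_i^2)$. We may assume that $X>0$. Since $g_i\le c_i\le x_i$, we have $G\le X\le1$. Consider
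\[h(\lambda):=(1-\lambda G)e^{-\lambda L}.\]
Lemma~\ref{lem:nobid} and the inequality $1-m\le e^{-m-m^2/2}$ for $m\in[0,1]$ give $\Pr[P_t\cap S=\emptyset]\le h(1)$. The inequality $1-z\le\frac12e^{1-2z}$ and Lemma~\ref{lem:edge} give
\[h(1/X)\le\tfrac12e^{1-(2G+L)/X}\le\tfrac12e^{-1/2}=1-\alpha.\]
Finally, $h$ is convex on $[0,1/X]$, where $h''(\lambda)=\big(2GL+L^2(1-\lambda G)\big)e^{-\lambda L}\ge0$. Therefore
\[h(1)\le(1-X)\,h(0)+X\,h(1/X)\le1-\alpha X.\]
This is \eqref{eq:hall}, and Lemma~\ref{lem:hall} gives the rest.
\end{proof}

\paragraph{Computational considerations.} Line~\ref{line:select} solves a flow problem of exponential size, as does the $0.652$ scheme of~\cite{NSW}. Theorem~\ref{thm:main} makes no claim about running time, but Appendix~\ref{app:poly} shows that any constant ratio below $\alpha$ is attainable in polynomial time.

\subsection{The extension to \texorpdfstring{$b$}{b}-matchings}\label{sec:b}

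\begin{lem}\label{lem:b}
An ODRS for matchings yields an ODRS for $b$-matchings with the same rounding ratio.
\end{lem}
\begin{proof}
Replace offline node $i$ by $b_i$ slots of capacity one. When $t$ arrives, give its edge to the $k$-th slot of $i$ a value equal to the length of $[s_{i,t},s_{i,t}+x_{i,t}]\cap[k-1,k]$. These values sum over $k$ to $x_{i,t}$ and over $t$ to at most one, so they form a fractional matching. Round it with ratio $\rho$, and match $t$ to $i$ whenever $t$ is matched to a slot of $i$. Then $i$ is matched at most $b_i$ times. Since $t$ is matched to at most one slot, the probabilities for the slots of $i$ add up, giving $\Pr[(i,t)\in\calM]\ge\rho x_{i,t}$.
\end{proof}

\section{Lower Bound}

The next lemma, together with Theorem~\ref{thm:matching} and Lemma~\ref{lem:b}, completes the proof of Theorem~\ref{thm:main}.

\begin{lem}
If an ODRS for bipartite matchings has rounding ratio $\rho$, then $\rho\le2\sqrt2-2$.
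\end{lem}
\begin{proof}
Let $n\ge2$. For $t=1,\dots,n$, let online node $t$ have a single edge, of value $\frac12$, to offline node $t$. The number $N$ of offline nodes matched at this point satisfies $\E[N]\ge\rho n/2$. Hence
\[\sum_{i\ne j}\Pr[i\text{ and }j\text{ are both matched}]=\E[N^2]-\E[N]\ge\rho^2n^2/4-n,\]
where the sum is over ordered pairs. So for some fixed $i\ne j$, both nodes are matched with probability at least $\rho^2/4-1/n$. Let one more online node arrive, with value $\frac12$ on its edges to $i$ and $j$. It must be matched with probability at least $\rho$, and it cannot be matched if both $i$ and $j$ are taken. Thus $\rho\le1-\rho^2/4+1/n$. Letting $n\to\infty$ gives $(\rho+2)^2\le8$.
\end{proof}

\section{Summary and Open Questions}

One nomination per arrival, supplemented by independent coins, suffices to round matchings and $b$-matchings online with ratio $1-\frac1{2\sqrt e}$. We chose $\varphi$ to keep the algebra short, and did not optimize it. By Lemma~\ref{lem:b}, the two problems have the same optimal ratio. Is it $2\sqrt2-2$?

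\appendix
\section{Polytime Implementation}\label{app:poly}

This appendix is not needed for Theorem~\ref{thm:main}. We replace the flow in Line~\ref{line:select} by a random priority order found by simulation. The idea of computing contention resolution schemes by duality and sampling is from~\cite{CVZ}.

We use the standard guarantee of the Hedge algorithm~\cite{FS}. Given $W^1,\dots,W^K\in[0,\frac32]^n$ one at a time, it efficiently computes probability vectors $\lambda^k$, each depending only on $W^1,\dots,W^{k-1}$, such that
\begin{equation}\label{eq:hedge}
\frac1K\sum_k W_i^k\ge\frac1K\sum_k\langle\lambda^k,W^k\rangle-O\Big(\sqrt{(\log n)/K}\Big)\qquad\text{for all }i.
\end{equation}

\begin{thm}
For every $\gamma>0$, there is a matching ODRS with rounding ratio $\alpha-\gamma$ that handles arrival $t$ in time polynomial in $n$, $t$ and $1/\gamma$.
\end{thm}
\begin{proof}
Fix $t$, and ignore nodes with $x_i=0$, which do not bid. For an order $\pi$ on the nodes, let $w_i(\pi):=\Pr[i\text{ is the first node of }P_t\text{ in }\pi]/x_i$. Given a probability vector $\lambda$, let $\pi_\lambda$ sort the nodes by decreasing $\lambda_i/x_i$. By \eqref{eq:hall},
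\[
\langle\lambda,w(\pi_\lambda)\rangle=\int_0^\infty\Pr\big[P_t\cap\{i:\lambda_i/x_i>z\}\ne\emptyset\big]\,dz\ge\alpha\sum_i\lambda_i=\alpha.
\]

To estimate $w_i(\pi)$, simulate $C_1,\dots,C_t$ afresh, conditioned on $i\in P_t$. The condition says that $i\notin C_{t'}$ for $t'<t$ and $i\in C_t$, so the sets remain independent. In each set it affects only the nomination and the coin of $i$, so each is easy to sample. Return $p_ir_i/x_i$ if $i$ is the first simulated bidder in $\pi$, and $0$ otherwise. This estimate is unbiased, and it lies in $[0,\frac32]$ because $\varphi'\le\frac32$ on $[0,1]$.

Run Hedge for $K=O(\gamma^{-2}\log(n+1))$ steps, with $W^k$ a fresh estimate of $w(\pi_{\lambda^k})$. Taking expectations in \eqref{eq:hedge} gives $\E\big[\frac1K\sum_k w_i(\pi_{\lambda^k})\big]\ge\alpha-\gamma$ for every $i$. Now match $t$ to its first actual bidder in $\pi_{\lambda^k}$, for a uniformly random $k$. The simulations are independent of the actual bids, so $(i,t)$ is matched with probability at least $(\alpha-\gamma)x_i$.
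\end{proof}

\begin{thebibliography}{10}

\bibitem{BC}
N.~Bansal and I.~R. Cohen.
Contention resolution, matrix scaling and fair allocation.
In \emph{WAOA}, 2021.

\bibitem{BDPSW}
M.~Braverman, M.~Derakhshan, T.~Pollner, A.~Saberi and D.~Wajc.
New philosopher inequalities for online Bayesian matching, via pivotal sampling.
In \emph{SODA}, 2025. arXiv:2407.15285.

\bibitem{CVZ}
C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen.
Submodular function maximization via the multilinear relaxation and contention resolution schemes.
\emph{SIAM Journal on Computing}, 43(6), 2014.

\bibitem{DR}
D.~Dubhashi and D.~Ranjan.
Balls and bins: A study in negative dependence.
\emph{Random Structures \& Algorithms}, 13(2), 1998.

\bibitem{Dughmi}
S.~Dughmi.
The outer limits of contention resolution on matroids and connections to the secretary problem.
In \emph{ICALP}, 2020. arXiv:1909.04268.

\bibitem{FV}
U.~Feige and J.~Vondr\'ak.
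Approximation algorithms for allocation problems: Improving the factor of $1-1/e$.
In \emph{FOCS}, 2006.

\bibitem{FS}
Y.~Freund and R.~E. Schapire.
A decision-theoretic generalization of on-line learning and an application to boosting.
\emph{Journal of Computer and System Sciences}, 55(1), 1997.

\bibitem{HLRV}
D.~G. Harris, G.~Z. Li, N.~Raju and R.~Valieva.
The Dirichlet mechanism for rounding with strong negative correlation, with applications.
arXiv:2605.25078, 2026.

\bibitem{NSW}
J.~Naor, A.~Srinivasan and D.~Wajc.
Online dependent rounding schemes for bipartite matchings, with applications.
In \emph{SODA}, 2025. arXiv:2301.08680.

\bibitem{ST}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62, 1993.

\end{thebibliography}
\end{document}
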